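\documentclass[12pt]{article}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{The optimal stability disk of explicit reversible methods for ordinary differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Explicit solvers whose steps can be undone exactly are used to differentiate long integrations without storing them. The known solvers of this kind have small stability regions, and it has not been clear how much of this loss is unavoidable. We determine the loss exactly for disks tangent to the imaginary axis at the origin. An explicit invertible general linear method has a constant determinant, of modulus $\lambda$. We prove that with $s$ function evaluations per step its stability disk has radius at most $s(1-\lambda)/(1+\lambda)$, however many vectors it stores. The bound is attained at order one and approached at every order, by methods that are also contractive for nonlinear problems. Two simple schemes with two stored vectors, of orders one and two, are given in closed form.
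\end{abstract}

\tableofcontents

\section{Introduction}

Reversible time integration is used when a computed trajectory has to be traversed backwards and is too large to store. Examples include the training of neural differential equations \cite{Chen} and the inversion of diffusion models. In both cases one solves a system
\begin{equation}
\label{eq:ode}
y'=f(y)\,,\qquad y(t_0)=y_0\in\mathbb{R}^d\,,
\end{equation}
where $f$ is expensive to evaluate, and one wants both the step and its exact inverse to be explicit.

The asynchronous leapfrog method \cite{Zhuang} and the reversible Heun method \cite{Kidger} have this property, but they are stable only on a segment of the imaginary axis. Invertible samplers for diffusion models have been developed in \cite{Wallace,BDIA,BELM,Rex}. McCallum and Foster \cite{MF} obtained reversible solvers of any order with a nontrivial stability region, by coupling two copies of the solution through a parameter $\lambda\in(0,1)$. Their region is much smaller than that of the underlying Runge-Kutta method, and they list its improvement as an outstanding issue. More recent work recovers classical stability regions by giving up exact reversibility \cite{EES,EESLie,Barancikova}. This leaves open how stable an explicit and exactly reversible solver can be.

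Two classical results bear on the question. Butcher, Hill, and Norton \cite{BHN} showed that an explicit symmetric general linear method cannot be free of parasitism. A reversible solver need not be symmetric, however, and those of \cite{MF} with $\lambda<1$ are not. Jeltsch and Nevanlinna \cite{JN78,JN81} proved that an explicit method with $s$ function evaluations per step can be stable on the disk
\begin{equation}
\label{eq:disk}
D_R=\{z\in\mathbb{C}\,:\,|z+R|\le R\}
\end{equation}
only if $R\le s$. This bound takes no account of reversibility, and we know of no earlier bound that does.

In this paper we answer the question for the disks \eqref{eq:disk}, in the class of all general linear methods (GLMs) with constant real coefficients. The stability matrix of an explicit invertible method has a constant determinant. Its modulus $\lambda$ equals the coupling parameter for the solvers of \cite{MF}. Let $R_{s,p}(\lambda)$ be the supremum of the disk radii over the explicit, invertible, zero-stable methods with $s$ stages, order at least $p$, and determinant of modulus at least $\lambda$. We prove that
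\begin{equation}
\label{eq:main}
R_{s,p}(\lambda)=s\,\frac{1-\lambda}{1+\lambda}\qquad\text{for all } s\ge1,\ p\ge 1,\ 0<\lambda<1\,.
\end{equation}
Thus reversibility costs exactly the factor $(1-\lambda)/(1+\lambda)$, and high order costs nothing further. As $\lambda\to1$, the radius \eqref{eq:main} exceeds that of a McCallum-Foster solver with the same order, number of evaluations, and determinant by a factor of at least $s+o(1)$.

Section \ref{sec:glm} recalls general linear methods and defines reversibility. The upper bound in \eqref{eq:main} is proved in Section \ref{sec:barrier}, and the lower bound in Section \ref{sec:filters}. Schemes of orders one and two are written out in Section \ref{sec:low} and compared with existing solvers in Section \ref{sec:comparison}. Section \ref{sec:conclusions} summarizes the results and lists the remaining questions.

\section{General linear methods}\label{sec:glm}

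\subsection{Representation of the methods}

A GLM with $s$ stages and $r$ stored values \cite{Butcher93,Jackiewicz} maps $y^{[n-1]}\in(\mathbb{R}^d)^r$ to $y^{[n]}$ by
\begin{equation}
\label{eq:glm}
Y=h\,\bA f(Y)+\bU\, y^{[n-1]}\,,\qquad y^{[n]}=h\,\bB f(Y)+\bV\, y^{[n-1]}\,.
\end{equation}
Here $Y=(Y_1,\dots,Y_s)$, the function $f$ is applied to each stage, and the real matrices $\bA,\bU,\bB,\bV$ act blockwise. All methods in this paper are \emph{explicit}: $\bA$ is strictly lower triangular, and a step takes $s$ evaluations of $f$.

\subsection{Stability considerations}

For $y'=\zeta y$ and $z=h\zeta$, the step \eqref{eq:glm} is multiplication by the matrix polynomial
\[
\bM(z)=\bV+z\,\bB\,(\bI-z\bA)^{-1}\,\bU\,.
\]
The stability region is $S=\{z\in\mathbb{C}:\rho(\bM(z))\le1\}$, where $\rho$ denotes the spectral radius. The method is \emph{zero-stable} if the powers of $\bV$ are bounded.

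The disk $D_R$ has a nonlinear counterpart, the circle condition of Dahlquist and Jeltsch \cite{DJ}. It requires the forward Euler map
\begin{equation}
\label{eq:euler}
E(y)=y+\frac{h}{R}\,f(y)
\end{equation}
to be nonexpansive in the Euclidean norm. For $f(y)=\zeta y$ this means $h\zeta\in D_R$. If $-f$ is the gradient of a convex function and has Lipschitz constant $L$, the condition holds for $hL\le2R$.

\begin{definition}[Contractivity]
A GLM is \emph{$R$-contractive} if there is a positive definite $\mathbf{G}\in\mathbb{R}^{r\times r}$ such that the step \eqref{eq:glm} is nonexpansive in the norm induced by $\mathbf{G}\otimes\bI_d$ whenever $E$ is nonexpansive.
\end{definition}

By taking $f$ linear on $\mathbb{R}^2\cong\mathbb{C}$ we see that an $R$-contractive method is zero-stable and satisfies $D_R\subset S$.

\subsection{Accuracy considerations}

Let $\one=[1,\dots,1]^T\in\mathbb{R}^s$. The method is \emph{consistent} if there are $\bq_0,\bq_1\in\mathbb{R}^r$ with
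\begin{equation}
\label{eq:consistency}
\bV\bq_0=\bq_0\,,\qquad \bU\bq_0=\one\,,\qquad \bB\one+\bV\bq_1=\bq_0+\bq_1\,.
\end{equation}
Consistency is understood to be part of having any order $p\ge1$.

The method has \emph{order and stage order $p$} if there are abscissae $c_j$ and vectors $\bq_0,\dots,\bq_p$ with the following property. For a smooth solution $y$ put $\xi(t)=\sum_{k=0}^p\bq_k\,h^k y^{(k)}(t)$. Then the step started from $\xi(t)$ produces
\[
Y_j=y(t+c_jh)+\cO(h^{p+1})\,,\qquad y^{[n]}=\xi(t+h)+\cO(h^{p+1})\,.
\]
A zero-stable method of this kind converges with order $p$ if the starting vector approximates $\xi(t_0)$ to that order \cite{Jackiewicz}.

\subsection{Reversible methods}

\begin{definition}[Invertibility and reversibility]
An explicit GLM is \emph{invertible} if its step is one-to-one for every linear $f$ and every $h>0$. It is \emph{algebraically reversible} if, for every $f$ and $h$, the vector $y^{[n-1]}$ is recovered from $y^{[n]}$ by a fixed explicit scheme of the form \eqref{eq:glm} with $s$ stages.
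\end{definition}

Algebraic reversibility implies invertibility. We prove the upper bound under the weaker property and construct methods with the stronger one.

For an invertible method the polynomial $\det\bM(z)$ has no complex zeros. It is therefore constant:
\begin{equation}
\label{eq:det}
\det\bM(z)=\det\bV\neq0\qquad\text{for all } z\,.
\end{equation}
We write $\lambda=|\det\bV|$. Zero-stability gives $0<\lambda\le1$.

\section{A stability barrier for invertible methods}\label{sec:barrier}

Positive real functions have been a tool of stability theory since the work of Dahlquist \cite{Dahlquist}. The barrier rests on an inequality for those that take the same value at zero and at infinity. A rational function is called \emph{real} if its coefficients are real.

Let $\alpha_1,\dots,\alpha_r$ be nonzero numbers in the closed unit disk, listed with multiplicity and closed under conjugation, and let $\lambda=\prod_i|\alpha_i|$. Define the real Blaschke product
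\begin{equation}
\label{eq:blaschke}
\Theta(x)=\pm\prod_{|\alpha_i|<1}\frac{\alpha_i-x}{1-\overline{\alpha}_i\,x}\,,
\end{equation}
with the sign chosen so that $\Theta(0)=\lambda$.

\begin{lemma}\label{lem:positive}
Let $F$ be a real rational function such that $F(x)\prod_i(1-\alpha_ix)$ is a polynomial. Assume that $\re F(x)\ge0$ for $|x|<1$ and that $F(0)=F(\infty)=1$. Then
\[
\frac12\,\lim_{x\uparrow1}\,(1-x)\,F(x)\le\frac{1-\lambda}{1+\lambda}\,.
\]
\end{lemma}

\begin{proof}
Since $\re F\ge0$ in the disk, the poles $x_k$ of $F$ on the unit circle are simple, and
\[
F(x)=\sum_k m_k\,\frac{x_k+x}{x_k-x}+F_0(x)\,,\qquad m_k>0\,,
\]
where $F_0$ is real and has no poles in the closed disk. The quantity to be bounded is the weight $m_k$ at $x_k=1$, or zero if there is no pole there. It suffices to bound $m=\sum_km_k$.

Each fraction in the sum equals $1$ at $x=0$, equals $-1$ at infinity, and is purely imaginary on the circle. Hence $F_0(0)=1-m$ and $F_0(\infty)=1+m$, and $\re F_0\ge0$ on the circle. Put
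\[
W(x)=\tfrac12\bigl(F_0(x)+F_0(1/x)\bigr)\,,
\]
and let $\langle\cdot\rangle$ denote the mean over the unit circle. On the circle $W=\re F_0\ge0$, and
\[
\langle W\rangle=1-m\,,\qquad W(0)=1\,.
\]
The poles of $W$ in the closed disk lie at the points $\alpha_i$ with $|\alpha_i|<1$, and their orders do not exceed the multiplicities of these points. Thus $\Theta W$ is analytic in the closed disk.

For $0<t<1$ the function $(1-t\Theta)/(1+t\Theta)$ has positive real part on the circle. (It is the function that defines a Clark measure of $t\Theta$ \cite{Clark}.) The mean value property gives
\[
0\le\re\Bigl\langle W\,\frac{1-t\Theta}{1+t\Theta}\Bigr\rangle
=\langle W\rangle-2t\,\re\Bigl\langle\frac{\Theta W}{1+t\Theta}\Bigr\rangle
=1-m-\frac{2t\lambda}{1+t\lambda}\,.
\]
Letting $t\to1$ yields $m\le(1-\lambda)/(1+\lambda)$.
\end{proof}

\begin{theorem}[Disk barrier]\label{thm:barrier}
Consider an explicit, consistent, zero-stable, invertible GLM with $s$ stages, and let $\lambda=|\det\bV|$. If $R>0$ and $D_R\subset S$, then
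\begin{equation}
\label{eq:barrier}
R\le s\,\frac{1-\lambda}{1+\lambda}\,.
\end{equation}
\end{theorem}

\begin{remark}
The bound does not depend on the number $r$ of stored values. The proof also allows $s$ to be replaced by the degree of $\det(w\bI-\bM(z))$ in $z$. This degree can be smaller than $s$, for example when a function value is reused in the next step.
\end{remark}

\begin{proof}
We use the transfer function of the method (see, e.g., \cite{Hill}), written as
\[
\bH(x)=\bA+x\,\bU\,(\bI-x\bV)^{-1}\,\bB\,.
\]
By zero-stability it is analytic for $|x|<1$. Take the two Schur complements of the block matrix
\[
\begin{bmatrix}\bI-z\bA&-\bU\\-xz\,\bB&\bI-x\bV\end{bmatrix}.
\]
Since $\det(\bI-z\bA)=1$, we obtain
\begin{equation}
\label{eq:schur}
\det\bigl(\bI-x\bM(z)\bigr)=\det(\bI-x\bV)\,\det\bigl(\bI-z\bH(x)\bigr)\,.
\end{equation}

Let $0<|x|<1$ and let $\mu\neq0$ be an eigenvalue of $\bH(x)$. By \eqref{eq:schur}, $1/x$ is an eigenvalue of $\bM(1/\mu)$. Hence $1/\mu\notin D_R$, which is equivalent to
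\begin{equation}
\label{eq:mu}
\re\mu>-\frac1{2R}\,.
\end{equation}
Zero eigenvalues satisfy \eqref{eq:mu} as well. Summing over all $s$ eigenvalues shows that
\[
F(x)=1+\frac{2R}{s}\,\tr\bH(x)
\]
has positive real part for $|x|<1$.

We check the other hypotheses of Lemma \ref{lem:positive}, taking for $\alpha_i$ the eigenvalues of $\bV$. The product $F(x)\det(\bI-x\bV)$ is a real polynomial. We have $F(0)=1$ because $\tr\bA=0$. Dividing \eqref{eq:schur} by $(-x)^r$ and letting $x\to\infty$ gives
\[
\det\bM(z)=\det\bV\,\det\bigl(\bI-z\bH(\infty)\bigr)\,,\qquad \bH(\infty)=\bA-\bU\bV^{-1}\bB\,.
\]
By \eqref{eq:det} the matrix $\bH(\infty)$ is nilpotent, so $F(\infty)=1$.

It remains to estimate $F$ near $x=1$. The eigenvalue $1$ of $\bV$ is semisimple. If $\bP$ is its spectral projector, then
\[
\lim_{x\uparrow1}\,(1-x)\,\bH(x)=\bU\bP\bB\,.
\]
By \eqref{eq:mu}, all eigenvalues of $\bU\bP\bB$ have nonnegative real part. Applying $\bP$ to the last condition in \eqref{eq:consistency} gives $\bP\bB\one=\bq_0$, and therefore $\bU\bP\bB\one=\one$. So one of the eigenvalues equals $1$, and $\tr(\bU\bP\bB)\ge1$. Consequently
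\[
\frac12\,\lim_{x\uparrow1}\,(1-x)\,F(x)\ge\frac Rs\,,
\]
and Lemma \ref{lem:positive} gives \eqref{eq:barrier}.
\end{proof}

The barrier forces errors to grow in the backward sweep, even for $f=0$.

\begin{corollary}[Backward error growth]\label{cor:backward}
Under the hypotheses of Theorem \ref{thm:barrier} we have $\lambda<1$, $r\ge2$, $R<s$, and
\begin{equation}
\label{eq:backward}
\rho(\bV^{-1})\ge\Bigl(\frac{s+R}{s-R}\Bigr)^{1/(r-1)}\,.
\end{equation}
\end{corollary}

\begin{proof}
Inequality \eqref{eq:barrier} gives $\lambda<1$, $R<s$, and $1/\lambda\ge(s+R)/(s-R)$. One eigenvalue of $\bV^{-1}$ equals $1$, and the product of the other $r-1$ has modulus $1/\lambda$.
\end{proof}

\section{Reversible methods built from filters}\label{sec:filters}

\subsection{Construction procedure}

We arrange $s$ forward Euler steps \eqref{eq:euler} in a loop and place a linear filter after each of them. The variable $x$ stands for a delay by one time step.

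\begin{definition}[Filter]
A \emph{filter} is a real rational function $g$ that is finite at infinity and satisfies $|g(x)|\le1$ for $|x|\le1$ and $g(1)=1$. We denote by $\deg g$ the number of its poles, and by $\lambda(g)$ the product of the reciprocals of their moduli. Poles are counted with multiplicity, and $\lambda(g)=1$ for $g\equiv1$.
\end{definition}

We use the discrete-time bounded real lemma \cite{Vaidyanathan} in the following form. Every filter $g_j$ has a real minimal realization
\begin{equation}
\label{eq:realization}
g_j(x)=a_j+x\,u_j\,(\bI-xV_j)^{-1}\,b_j\,,\qquad
\left\|\begin{bmatrix}a_j&u_j\\b_j&V_j\end{bmatrix}\right\|_2\le1\,,
\end{equation}
where $V_j$ is a square matrix of size $\deg g_j$ whose eigenvalues are the reciprocals of the poles. In particular $V_j$ is invertible, and
\[
|\det V_j|=\lambda(g_j)\,,\qquad g_j(0)=a_j\,,\qquad g_j(\infty)=a_j-u_jV_j^{-1}b_j\,.
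\]
For $g_j\equiv1$ we have $a_j=1$, and the other blocks are empty.

\begin{definition}[Cascade method]
Let $R>0$, and let $g_1,\dots,g_s$ be filters with $g_s(0)=g_s(\infty)=0$. The \emph{cascade method} stores the vectors $\xi_j\in(\mathbb{R}^d)^{\deg g_j}$ and advances them by
\begin{subequations}
\label{eq:cascade}
\begin{align}
Y_1&=u_s\,\xi_s^{[n-1]}\,,\label{eq:cascade-a}\\
Y_{j+1}&=a_j\,E(Y_j)+u_j\,\xi_j^{[n-1]}\,,&&j=1,\dots,s-1\,,\label{eq:cascade-b}\\
\xi_j^{[n]}&=b_j\,E(Y_j)+V_j\,\xi_j^{[n-1]}\,,&&j=1,\dots,s\,.\label{eq:cascade-c}
\end{align}
\end{subequations}
\end{definition}

Since $a_s=0$, equation \eqref{eq:cascade-a} is the case $j=s$ of \eqref{eq:cascade-b} with the convention $Y_{s+1}=Y_1$. Substituting \eqref{eq:euler} and eliminating the linear occurrences of $Y_1,Y_2,\dots$ in turn shows that \eqref{eq:cascade} is an explicit GLM with $s$ stages and $r=\sum_j\deg g_j$.

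\subsection{Reversibility, contractivity, and order}

\begin{theorem}[Properties of cascade methods]\label{thm:cascade}
The method \eqref{eq:cascade} is algebraically reversible and $R$-contractive. Its matrix $\bV$ satisfies
\begin{equation}
\label{eq:charpoly}
\det(\bI-x\bV)=\Bigl(1-\prod_{j=1}^sg_j(x)\Bigr)\prod_{j=1}^s\det(\bI-xV_j)\,,\qquad|\det\bV|=\prod_{j=1}^s\lambda(g_j)\,.
\end{equation}
Suppose that $p\ge1$ and that there are real numbers $c_j$, with $c_1=c_{s+1}=0$, such that
\begin{equation}
\label{eq:order}
g_j(e^{-z})\,\Bigl(1+\frac zR\Bigr)=e^{(c_{j+1}-c_j)z}+\cO(z^{p+1})\,,\qquad j=1,\dots,s\,.
\end{equation}
Then the method is consistent and has order and stage order $p$.
\end{theorem}

\begin{remark}
Once the abscissae are fixed, each condition in \eqref{eq:order} involves a single filter. This is an effect of high stage order. The last part of the proof follows the usual argument for such methods \cite{Butcher93}, which Zhang and Sandu \cite{ZS} used to show that partitioned GLMs need no coupling conditions.
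\end{remark}

\begin{proof}
We begin with reversibility. Solve \eqref{eq:cascade-c} for $\xi_j^{[n-1]}$, substitute the result into the stage equations, and use $g_s(\infty)=0$. This gives
\begin{align*}
Y_1&=u_sV_s^{-1}\,\xi_s^{[n]}\,,\\
Y_{j+1}&=g_j(\infty)\,E(Y_j)+u_jV_j^{-1}\,\xi_j^{[n]}\,,&&j=1,\dots,s-1\,,\\
\xi_j^{[n-1]}&=V_j^{-1}\bigl(\xi_j^{[n]}-b_j\,E(Y_j)\bigr)\,,&&j=1,\dots,s\,,
\end{align*}
which is an explicit scheme with the same $s$ stages.

Next, let $\Delta$ denote the difference between two numerical solutions, and let $E$ be nonexpansive. The norm bound in \eqref{eq:realization} gives, for $j=1,\dots,s$,
\[
\|\Delta Y_{j+1}\|^2+\|\Delta\xi_j^{[n]}\|^2\le\|\Delta E(Y_j)\|^2+\|\Delta\xi_j^{[n-1]}\|^2\le\|\Delta Y_j\|^2+\|\Delta\xi_j^{[n-1]}\|^2\,.
\]
On summation over $j$ the stage terms cancel, because $Y_{s+1}=Y_1$. This proves contractivity with $\mathbf{G}=\bI$.

To obtain \eqref{eq:charpoly}, let $\widehat a,\widehat u,\widehat b,\widehat V$ be the block diagonal matrices formed from the realizations. Let $\Pi$ be the cyclic shift that moves position $j$ to position $j+1$. Setting $f=0$ in \eqref{eq:cascade} gives $\bV=\widehat V+\widehat b\,(\bI-\Pi\widehat a)^{-1}\Pi\widehat u$, where $\det(\bI-\Pi\widehat a)=1-\prod_ja_j=1$. The two Schur complements of
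\[
\begin{bmatrix}\bI-\Pi\widehat a&-\Pi\widehat u\\-x\,\widehat b&\bI-x\widehat V\end{bmatrix}
\]
then yield
\[
\det(\bI-x\bV)=\det(\bI-x\widehat V)\,\det\bigl(\bI-\Pi\operatorname{diag}(g_1(x),\dots,g_s(x))\bigr)\,.
\]
This is the first identity in \eqref{eq:charpoly}. The second follows on letting $x\to\infty$, since $g_s(\infty)=0$.

Finally, assume \eqref{eq:order}. Let $w_j(z)$ be the Taylor polynomial of degree $p$ of
\[
(e^z\bI-V_j)^{-1}\,b_j\,(1+z/R)\,e^{c_jz}\,.
\]
Since $g_j(e^{-z})=a_j+u_j(e^z\bI-V_j)^{-1}b_j$, we have for $j=1,\dots,s$
\begin{align*}
e^{c_{j+1}z}&=a_j\,(1+z/R)\,e^{c_jz}+u_j\,w_j(z)+\cO(z^{p+1})\,,\\
e^z\,w_j(z)&=b_j\,(1+z/R)\,e^{c_jz}+V_j\,w_j(z)+\cO(z^{p+1})\,.
\end{align*}
For a smooth solution $y$ of \eqref{eq:ode} put $\xi_j(t)=w_j(h\,d/dt)\,y(t)$, and note that $E(y(t))=y(t)+(h/R)\,y'(t)$. By Taylor's theorem the two relations say that the values
\[
\xi_j^{[n-1]}=\xi_j(t)\,,\qquad Y_j=y(t+c_jh)\,,\qquad\xi_j^{[n]}=\xi_j(t+h)
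\]
satisfy \eqref{eq:cascade} with residuals $\cO(h^{p+1})$. The stages are computed successively, and $E$ is Lipschitz uniformly for small $h$. Hence the stage errors and the local error are $\cO(h^{p+1})$. For $y(t)=1$ and $y(t)=t$ the residuals vanish, which gives \eqref{eq:consistency}.
\end{proof}

\subsection{Methods that attain the barrier}

\begin{theorem}[Sharpness of the barrier]\label{thm:sharp}
Let $s\ge1$ and $r\ge2$. Let $\alpha_2,\dots,\alpha_r$ be nonzero numbers in the open unit disk, closed under conjugation, and put
\[
\lambda=\prod_{i=2}^r|\alpha_i|\,,\qquad\tau=\frac{1-\lambda}{1+\lambda}\,,\qquad R=s\tau\,.
\]
There is an algebraically reversible, $R$-contractive method of order one with $s$ stages whose matrix $\bV$ has the eigenvalues $1,\alpha_2,\dots,\alpha_r$.
\end{theorem}

\begin{remark}
Taking all $\alpha_i$ of equal modulus shows that \eqref{eq:backward} is also sharp, for every $r$.
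\end{remark}

\begin{proof}
With $\Theta$ as in \eqref{eq:blaschke}, put
\[
F(x)=\tau\,\frac{1+x}{1-x}+\frac{2\lambda}{(1+\lambda)^2}\,\bigl(1+\Theta(x)\bigr)\,,\qquad g=\frac{F-1}{F+1}\,.
\]
The real part of $F$ is nonnegative in the unit disk. Since $\Theta(0)=\lambda$ and $\Theta(\infty)=1/\lambda$, we have $F(0)=F(\infty)=1$. Hence $g$ is a filter of degree $r$ with $g(0)=g(\infty)=0$. From $1-g=2/(F+1)$ we find $g'(1)=1/\tau=s/R$.

Take $g_1=\dots=g_{s-1}\equiv1$ and $g_s=g$. Then \eqref{eq:order} holds with $p=1$ and $c_j=(j-1)/R$ for $j\le s$. By \eqref{eq:charpoly}, the zeros of $\det(\bI-x\bV)$ are those of $1-g$. These are the poles $1,1/\alpha_2,\dots,1/\alpha_r$ of $F$.
\end{proof}

For $r=2$ and $\alpha_2=\lambda$ the construction gives the filter
\begin{equation}
\label{eq:outer}
\phi_\lambda(x)=\frac{\sigma x}{1-\omega x+\lambda x^2}\,,\qquad\omega=\frac{4\lambda}{1+\lambda}\,,\qquad\sigma=\frac{(1-\lambda)^2}{1+\lambda}\,,
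\end{equation}
with $\lambda(\phi_\lambda)=\lambda$. The identities $1+\lambda-\omega=\sigma$, $1-\lambda=\sigma/\tau$, and $1+\lambda=\sigma/\tau^2$ show that
\begin{equation}
\label{eq:outer-order}
e^z-\omega+\lambda e^{-z}=\sigma\,e^{z/\tau}+\cO(z^3)\,,\qquad\text{that is,}\qquad\phi_\lambda(e^{-z})=e^{-z/\tau}+\cO(z^3)\,.
\end{equation}

\subsection{Methods of arbitrary order}

We raise the order by adding poles close to $x=1$. For ordinary multistep methods, roots close to $1$ were used to reconcile high order with a large stability region in \cite{GS,JN81}. Here such poles have the additional merit that they hardly change the determinant.

\begin{lemma}\label{lem:raise}
Let $k$ be a filter with $|k(x)|\le1-\kappa|1-x|^2$ on the unit circle, where $\kappa>0$. Let $\chi$ be analytic at $x=1$, with real Taylor coefficients and $\chi-k=\cO((1-x)^3)$. For every $p\ge2$ and all sufficiently small $\delta>0$ there is a filter $g$ with
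\begin{gather*}
g=\chi+\cO((1-x)^{p+1})\,,\qquad g(0)=k(0)\,,\qquad g(\infty)=k(\infty)\,,\\
\deg g\le\deg k+p+2\,,\qquad\lambda(g)\ge(1-\delta)^{p+2}\,\lambda(k)\,.
\end{gather*}
\end{lemma}

\begin{proof}
For $p=2$ take $g=k$. For $p\ge3$ put
\[
t=1-x\,,\qquad N=1-(1-\delta)x=\delta+(1-\delta)\,t\,.
\]
The function $(\chi-k)/(xt^3)$ is analytic at $t=0$ and does not depend on $\delta$. Let $\pi(t)=\sum_{i=0}^{p-3}\pi_it^i$ be the Taylor polynomial of its product with $N^{p+2}$. The coefficient of $t^i$ in $N^{p+2}$ is $\cO(\delta^{p+2-i})$. Hence $|\pi_i|\le C\delta^{p+2-i}$, with $C$ independent of $\delta$. Define
\[
e=\frac{x\,t^3\,\pi(t)}{N^{p+2}}\,,\qquad g=k+e\,.
\]
Then $e=\chi-k+\cO(t^{p+1})$. The numerator of $e$ vanishes at $x=0$ and has degree at most $p+1$, so $e(0)=e(\infty)=0$. The only possible pole of $e$ is at $1/(1-\delta)$ and has order at most $p+2$. This gives the bounds on $\deg g$ and $\lambda(g)$.

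On the unit circle $|N|\ge\delta$ and $|t|\le|N|+\delta\le2|N|$. Therefore
\[
|e|\le|t|^2\sum_{i=0}^{p-3}C\,2^{i+1}\,\frac{\delta^{p+2-i}}{|N|^{p+1-i}}\le2^{p-1}C\,\delta\,|t|^2\,.
\]
If $2^{p-1}C\delta\le\kappa$, then $|g|\le1$ on the circle, and hence in the disk.
\end{proof}

\begin{theorem}[The barrier is approached at every order]\label{thm:high}
Let $s\ge1$, $p\ge2$, $0<\lambda_*<1$, and
\[
0<R<s\,\frac{1-\lambda_*}{1+\lambda_*}\,.
\]
There is an explicit, algebraically reversible, $R$-contractive GLM with $s$ stages, order and stage order $p$, at most $s(p+3)+2$ stored values, and $|\det\bV|>\lambda_*$.
\end{theorem}

\begin{remark}
Theorems \ref{thm:barrier} and \ref{thm:high} together prove \eqref{eq:main}. The number of stored values stays bounded as $R$ approaches the barrier.
\end{remark}

\begin{proof}
The hypothesis on $R$ gives $R<s$ and $\lambda_*<(s-R)/(s+R)$. We first construct filters of order two. For small $\varepsilon>0$ let $\alpha=1-\varepsilon$, and let $\beta=\varepsilon^2/(2R^2)+\cO(\varepsilon^3)$ be the small root of
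\[
\beta\,(1+\alpha-\beta)=\varepsilon^2/R^2\,.
\]
Put
\[
v(x)=\frac{1-x}{1-\alpha x}\,,\qquad k(x)=1-\beta\,v(x)\,.
\]
On the unit circle $2\re v=(1+\alpha)|v|^2$, and consequently
\begin{equation}
\label{eq:modulus}
|k(x)|^2=1-\frac{\varepsilon^2}{R^2}\,\frac{|1-x|^2}{|1-\alpha x|^2}\,.
\end{equation}
Thus $k$ is a filter with $\lambda(k)=\alpha$. On the circle it satisfies $|k|\le1-\kappa|1-x|^2$ with $\kappa=\varepsilon^2/(8R^2)$.

The Taylor coefficients of $\log k(e^{-z})$ are real, and the linear one is $-k'(1)=-\beta/\varepsilon$. By \eqref{eq:modulus}, $\log|k(e^{-i\theta})|=-\theta^2/(2R^2)+\cO(\theta^4)$, so the quadratic coefficient is $1/(2R^2)$. It cancels the quadratic term of $\log(1+z/R)$, and we obtain
\begin{equation}
\label{eq:second}
k(e^{-z})\,\Bigl(1+\frac zR\Bigr)=e^{\gamma z}+\cO(z^3)\,,\qquad\gamma=\frac1R-\frac\beta\varepsilon\,.
\end{equation}

As $\varepsilon\to0$ we have $s\gamma\to s/R>1$. For small $\varepsilon$ we may therefore define
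\[
\lambda_0=\frac{s\gamma-1}{s\gamma+1}\in(0,1)\,,
\]
and $\lambda_0\to(s-R)/(s+R)$. Fix $\varepsilon$ so small that $\alpha^s\lambda_0>\lambda_*$. Set
\[
k_1=\dots=k_{s-1}=k\,,\qquad k_s=k\,\phi_{\lambda_0}\,,\qquad c_j=(j-1)\gamma\quad(j\le s)\,,\qquad c_{s+1}=0\,.
\]
By \eqref{eq:outer-order}, $\phi_{\lambda_0}(e^{-z})=e^{-s\gamma z}+\cO(z^3)$. Together with \eqref{eq:second}, this shows that the filters $k_j$ satisfy \eqref{eq:order} with $p=2$. All of them obey $|k_j|\le1-\kappa|1-x|^2$ on the circle. Moreover,
\[
k_s(0)=k_s(\infty)=0\,,\qquad\sum_j\deg k_j\le s+2\,,\qquad\prod_j\lambda(k_j)\ge\alpha^s\lambda_0\,.
\]

Now apply Lemma \ref{lem:raise} to each $k_j$, with
\[
\chi_j(x)=\frac{x^{\,c_j-c_{j+1}}}{1-R^{-1}\log x}\,.
\]
The resulting filters $g_j$ satisfy \eqref{eq:order} for the given $p$, and $g_s(0)=g_s(\infty)=0$. Their degrees add up to at most $s(p+3)+2$. For small $\delta$,
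\[
\prod_j\lambda(g_j)\ge(1-\delta)^{s(p+2)}\,\alpha^s\lambda_0>\lambda_*\,.
\]
Theorem \ref{thm:cascade} completes the proof.
\end{proof}

\section{Construction of two-value methods of orders one and two}\label{sec:low}

Throughout this section $0<\lambda<1$ and $\tau=(1-\lambda)/(1+\lambda)$. We write $E^s$ for the $s$-fold composition of the Euler map \eqref{eq:euler}.

\subsection{First-order methods with $R=s\tau$}

Theorem \ref{thm:sharp} with $r=2$ and $\alpha_2=-\lambda$ gives $g(x)=(1-\lambda)x/(1-\lambda x^2)$. The corresponding method is
\begin{equation}
\label{eq:rev1}
y_{n+1}=(1-\lambda)\,E^s(y_n)+\lambda\,y_{n-1}\,,\qquad R=s\tau\,.
\end{equation}
It attains the barrier. For $s=1$ it is the constant coefficient form of the bidirectional approximation of \cite{BDIA}, which is therefore optimal among the one-stage methods.

\subsection{Second-order methods with $R=(s-1)\tau$}

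For $s\ge2$, with $\omega$ and $\sigma$ as in \eqref{eq:outer}, consider
\begin{equation}
\label{eq:rev2}
y_{n+1}=\omega\,y_n+\sigma\,T(y_n)-\lambda\,y_{n-1}\,,\qquad T(y)=\frac1s\,y+\frac{s-1}s\,E^s(y)\,,
\end{equation}
where $E$ is formed with $R=(s-1)\tau$. The method has $|\det\bV|=\lambda$. It is reversed by solving \eqref{eq:rev2} for $y_{n-1}$.

\begin{theorem}[Second-order methods]\label{thm:two}
The method \eqref{eq:rev2} has order two and is $R$-contractive with $R=(s-1)\tau$.
\end{theorem}

\begin{proof}
The map $T$ is one step of length $h/\tau$ of the second-order strong stability preserving Runge-Kutta method with $s$ stages \cite{SR}. Indeed, with $\ell=h/R$,
\[
E^s(y)=y+s\ell\,f+\tfrac12\,s(s-1)\,\ell^2f'f+\cO(h^3)\,,
\]
so $T(y(t))=y(t+h/\tau)+\cO(h^3)$. By \eqref{eq:outer-order} the local error of \eqref{eq:rev2} is $\cO(h^3)$.

If $E$ is nonexpansive, then so is $T$. For two numerical solutions put $e_n=\Delta y_n$ and $d_n=\Delta T(y_n)$, so that $\sigma d_n=e_{n+1}-\omega e_n+\lambda e_{n-1}$. The form
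\[
G(u,v)=\|u\|^2-\omega\,u^Tv+\lambda\|v\|^2
\]
is positive definite, since $\omega^2<4\lambda$. Expanding the squares and using $\omega(1+\lambda)=4\lambda$ and $\omega^2-\sigma^2=4\lambda-(1-\lambda)^2$ gives
\begin{multline*}
(1-\lambda)\,\bigl(G(e_{n+1},e_n)-G(e_n,e_{n-1})\bigr)\\
=\sigma^2\bigl(\|d_n\|^2-\|e_n\|^2\bigr)-\lambda\,\|e_{n+1}-2e_n+e_{n-1}\|^2\le0\,.\qedhere
\end{multline*}
\end{proof}

\subsection{Reversal in finite precision}

The error growth of Corollary \ref{cor:backward} can be avoided by storing the discarded bits, as proposed by Maclaurin, Duvenaud, and Adams \cite{Maclaurin}. Let $\lambda=2^{-k}$, and represent the states by integers in fixed point arithmetic. In \eqref{eq:rev1} or \eqref{eq:rev2}, round the part that depends on $y_n$ deterministically, replace $\lambda y_{n-1}$ by $\lfloor\lambda y_{n-1}\rfloor$, and store the $k$ lowest bits of each component of $y_{n-1}$. Barring overflow, the backward step then recovers $y_{n-1}$ exactly. For \eqref{eq:rev1}, one bit per component and step gives $R=s/3$, and four bits give $R=15s/17$.

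\section{Comparison with existing solvers}\label{sec:comparison}

\subsection{McCallum-Foster solvers}

Let $y\mapsto y+\Psi_h(y)$ be an explicit Runge-Kutta method with $s/2$ stages and stability function $\psi$. The solver of \cite{MF} is
\[
y_{n+1}=\lambda y_n+(1-\lambda)\,v_n+\Psi_h(v_n)\,,\qquad v_{n+1}=v_n-\Psi_{-h}(y_{n+1})\,.
\]
It is a GLM with $s$ stages and $\det\bV=\lambda$. The characteristic polynomial of its stability matrix is $w^2-\Gamma(z)\,w+\lambda$, where \cite[Theorem 2.3]{MF}
\[
\Gamma(z)=1+\lambda+\bigl(\psi(-z)-1\bigr)\bigl(\lambda-\psi(z)\bigr)\,.
\]
At a real point $z<0$ with $\psi(z)<\lambda$ and $\psi(-z)>1$ we have $\Gamma>1+\lambda$, so one root exceeds $1$. Since $\psi(z)=1+z+\cO(z^2)$, every fixed base method gives
\[
R\le\tfrac12(1-\lambda)+\cO\bigl((1-\lambda)^2\bigr)\qquad\text{as }\lambda\to1\,.
\]
The optimal radius \eqref{eq:main} is $\tfrac s2(1-\lambda)+\cO((1-\lambda)^2)$.

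Table \ref{tab:radii} lists the values for $\lambda=0.99$, which lies in the range recommended in \cite{MF}. The entries for \cite{MF} follow by evaluating $\psi$ just beyond $z=-0.01$ in the first row, and at $z=-0.01006$ in the other two. The comparison concerns stability only. The new methods take internal steps of length $h/R$, so their error constants can be large when $\lambda$ is close to one.

\begin{table}[ht]
\centering
\begin{tabular}{c|c|c|l|c}
Order&$s$&Solver of \cite{MF}&This paper&Barrier \eqref{eq:barrier}\\\hline
1&2&$R\le0.00500$&$R\approx0.0101$, method \eqref{eq:rev1}&$0.0101$\\
2&4&$R<0.00503$&$R\approx0.0151$, method \eqref{eq:rev2}&$0.0201$\\
4&8&$R<0.00503$&any $R<0.0402$, Theorem \ref{thm:high}&$0.0402$
\end{tabular}
\caption{Disk radii for $\lambda=0.99$. The base methods for \cite{MF} are the Euler, the explicit midpoint, and the classical Runge-Kutta method.\label{tab:radii}}
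\end{table}

\subsection{Stability on the coordinate axes}

Theorem \ref{thm:barrier} cannot be detected by testing on one axis. The leapfrog method has $\lambda=1$ and is stable on a segment of the imaginary axis. For the real axis, put $\ell=\tau h/s^2$ and use the Chebyshev recurrence
\begin{gather*}
K_0=y_n\,,\qquad K_1=K_0+\ell f(K_0)\,,\qquad K_{j+1}=2\bigl(K_j+\ell f(K_j)\bigr)-K_{j-1}\,,\\
y_{n+1}=(1+\lambda)\,K_s-\lambda\,y_{n-1}\,.
\end{gather*}
This method is consistent and algebraically reversible. Its stability matrix has determinant $\lambda$ and trace $(1+\lambda)\,T_s(1+\tau z/s^2)$, where $T_s$ is the Chebyshev polynomial. It is therefore stable on $[-2s^2/\tau,0]$, an interval that grows as $\lambda\to1$. The barrier applies when damping and oscillation have to be handled together, as they do for general problems that satisfy the circle condition.

\section{Conclusions and future work}\label{sec:conclusions}

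We have determined the largest stability disk of explicit reversible general linear methods. With $s$ evaluations per step and determinant of modulus $\lambda$, the optimal radius is $s(1-\lambda)/(1+\lambda)$. A method that preserves volume has no stability disk at all, and additional stored vectors cannot improve the bound. Conversely, every smaller radius is reached at every order, by methods that are contractive for nonlinear problems under the circle condition.

Several questions remain. The methods of Theorem \ref{thm:high} store $\cO(sp)$ vectors, their abscissae can lie outside $[0,1]$, and their error constants have not been optimized. We do not know the optimal radius at orders $p\ge2$ when only two vectors are stored; Theorem \ref{thm:two} determines it for $p=2$ up to the factor $(s-1)/s$. Variable step sizes and mean-square stability for stochastic equations are not treated here, and the practical performance of the new schemes remains to be tested.

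\end{document}
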